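\RequirePackage{fix-cm}
\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\begin{document}

\title{Hadron Spectroscopy: Light, Strange Baryons beyond the Hypercentral Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The spin-independent spectrum of the non-relativistic three-quark Hamiltonian is studied without the hypercentral approximation. The exact $1S$ and $2S$ levels are enclosed between eigenvalues of explicit hyperradial equations. For a range of couplings that contains the usual light-quark values, the $2S$ level is proved to lie above the $1P$ level by an explicit margin, which is 40--50 MeV for typical parameters. This holds for all baryons from N to $\Omega$ with the pairwise Cornell potential, and for N, $\Delta$ and $\Omega$ also with the Y-string. The ${\cal O}(\frac1m)$ correction is included non-perturbatively. For any convex confining potential and any quark masses, the first excitation is shown to have $L^P=1^-$. When at least two quarks have equal mass, a corresponding ordering holds for every radial excitation.
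\end{abstract}

\section{Introduction}

Quantum chromodynamics confines quarks into hadrons, and the excited baryons show how this force acts among three colour charges. Much of their classification rests on constituent quark models, in which three massive quarks move in a Coulomb plus linear potential. This three-body problem has no closed solution. When a calculated level disagrees with experiment, one needs to know whether the interaction or the approximation is at fault.

Menapara and Rai \cite{MR} presented the spectra of N to $\Omega$ in the hypercentral Constituent Quark Model (hCQM), with ${\cal O}(\frac1m)$ and ${\cal O}(\frac1{m^2})$ corrections. In that model the potential depends on the size of the quark triangle and not on its shape, and one reduced mass stands for the three quark masses. No error estimate accompanies either simplification.

Here both simplifications are removed from the spin-independent part of the problem. We bound the exact levels (Theorem~\ref{th:enc}) and determine their order (Theorems~\ref{th:gap} and \ref{th:convex}). Spin-dependent forces are not treated, and no new fit is offered. Section~2 develops the method and Section~3 gives the results.

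\subsection{Theoretical Approaches to the Three-Quark Spectrum}

\begin{itemize}
\item{\bf Hypercentral approximation}\\
The hCQM \cite{Ferraris,GS} reduces the problem to one radial equation. H\o gaasen and Richard \cite{HR} observed that, for equal masses, the $2S$ (Roper) and $1P$ states then feel the same potential, with effective angular momenta $\frac32$ and $\frac52$. Two-body theorems \cite{BGM,GM} give $E(2S)>E(1P)$ for a Cornell potential. This is the closest earlier result. The higher harmonics are not controlled in it, and Ref.~\cite{R25} calls the proof ``almost rigorous''. The latest review \cite{R26} relies on the same argument. We know of no proof for the exact Cornell or string problem.

\item{\bf Numerical three-body calculations}\\
Faddeev and hyperspherical calculations find the same order for the potentials tried \cite{SG,R92,DSS}. They are more precise than our bounds, but each concerns one set of parameters.

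\item{\bf Rigorous energy bounds}\\
The Hall--Post inequalities give good lower bounds for pairwise forces, mainly for the lowest state of a given symmetry \cite{RVV}. The Roper is the second state of its symmetry. To reach it we use projection estimates of the Bazley--Fox type \cite{BF} and a comparison of potentials in the spirit of Hall's envelope method \cite{Hall}.

\item{\bf Convexity}\\
A convex potential has a log-concave ground state \cite{BL}. Klartag \cite{K} and Barthe and Klartag \cite{BK} showed, by differentiating an even function, that the spectral gap of an even log-concave measure is set by odd functions. Theorem~\ref{th:convex}(i) applies their argument to baryons, and part (ii) extends it to all radial excitations.
\end{itemize}

\subsection{Experimental Input}

We use the standard multiplet assignments and the masses of Ref.~\cite{PDG}, with weights $(2I+1)(2J+1)$. The radial excitations N(1440) and $\Delta(1600)$ average to about 1545 MeV. The $1P$ states N(1520), N(1535), N(1650), N(1675), N(1700), $\Delta(1620)$ and $\Delta(1700)$ average to about 1650 MeV. The observed order is thus opposite to the hypercentral one. The question is whether the shape dependence of the potential, which the hCQM discards, can account for this.

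\section{Methodology: Beyond the hCQM}

\subsection{Hamiltonian}

For quark masses $(m,m,m')$ let
\begin{equation}
\br=\frac{{\bf r}_1-{\bf r}_2}{\sqrt2},\quad
\bl=\frac{{\bf r}_1+{\bf r}_2-2{\bf r}_3}{\sqrt6},\quad
x^2=\rho^2+\lambda^2=\frac13\sum_{i<j}r_{ij}^2 .
\end{equation}
The kinetic energy is $p_\rho^2/2m+p_\lambda^2/2m_\lambda$, with $3/m_\lambda=1/m+2/m'$. Define
\begin{equation}
\eta=\frac{|m-m'|}{m+2m'},\qquad
\frac1{\hat m}=\frac{1-\eta/4}{3}\left(\frac2m+\frac1{m'}\right).
\end{equation}
Up to an additive constant, the potential is
\begin{equation}\label{V}
V=\sigma_Y Y+\sigma_D\sum_{i<j}r_{ij}+\sigma_0x
-\kappa\sum_{i<j}\frac1{r_{ij}}-\frac{\tau_0}{x}-\frac{w}{2\hat m x^2},
\end{equation}
where $Y=\min_{\bf s}\sum_i|{\bf r}_i-{\bf s}|$ and all coefficients are non-negative. The spin-independent Hamiltonian of Ref.~\cite{MR} has this form with $\sigma_Y=\sigma_D=\kappa=\eta=0$. Its ${\cal O}(\frac1m)$ term corresponds to $w=\alpha_s^2$.

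Let $\av{\cdot}$ be the average over the hypersphere $S^5$. Write the confining terms as $bxF(\Omega)$, with $b>0$, and the Coulomb terms as $-\tau G(\Omega)/x$, where $\av F=\av G=1$. Measure lengths in units of $(2\hat mb)^{-1/3}$ and energies in units of $E_*$, where
\begin{equation}
E_*=(b^2/2\hat m)^{1/3},\qquad g=\tau(2\hat m)^{2/3}b^{-1/3}.
\end{equation}
With no approximation, the Hamiltonian becomes
\begin{equation}\label{H}
H=T+xF-\frac{gG}{x}-\frac{w}{x^2},\qquad
T=\frac{p_\rho^2+p_\lambda^2\pm\eta(p_\rho^2-p_\lambda^2)}{1-\eta/4}.
\end{equation}
We assume
\begin{equation}\label{range}
0\le g\le2,\qquad 0\le w\le\tfrac12 ,
\end{equation}
and consider two cases, each with a symmetry group $\Gamma$:
\begin{itemize}
\item[(a)] $m=m'$, any potential (\ref{V}), and $\Gamma=O(3)\times S_3$;
\item[(b)] $\frac12\le m/m'\le\frac74$ (that is, $\eta\le\frac15$), $\sigma_Y=0$, and $\Gamma=O(3)\times S_2$.
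\end{itemize}
By Hardy's inequality $H$ is bounded below, and its spectrum is discrete. Operator inequalities are meant as inequalities of quadratic forms.

Let $E_0^+<E_1^+\le\dots$ be the eigenvalues on $\Gamma$-invariant functions. These are the $1S,2S,\dots$ levels, or $[56,0^+]$ in case (a). Let $E_0^-\le E_1^-\le\dots$ be the eigenvalues on six-component functions that transform like $(\br,\bl)$. For $S_3$ these are the $[70,1^-]$ multiplets, and for $S_2$ they are all the $L^P=1^-$ multiplets. Each multiplet is counted once, and $E_0^-$ is the $1P$ level.

\subsection{Shape of the quark triangle}

An $L=0$ function depends on $x$ and on
\[
u=(\rho^2-\lambda^2)/x^2,\qquad v=2\br\cdot\bl/x^2 .
\]
The measure on $S^5$ makes $(u,v)$ uniform on the unit disc, where $S_3$ acts as the symmetry group of a triangle. Hence $z=\sqrt{1-u^2-v^2}$ has density $2z$ on $[0,1]$.

The operator $-\nabla_\Omega^2$ has eigenvalues $K(K+4)$. On $\Gamma$-invariant functions, let $P_0$, $P_2$ and $P_4$ project on $K=0$, $K=2$ and $K\ge4$. In case (a), $P_2=0$. In case (b), $P_2$ projects on the normalized harmonic $2u$.

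For each pair put $t=r_{ij}/(\sqrt2x)$, and let $S=\sum t$. Since $\sum t^2=\frac32$, the triangle and Cauchy--Schwarz inequalities give $\sqrt3\le S\le3/\sqrt2$. Each $t$ has density proportional to $t^2\sqrt{1-t^2}$, so
\begin{equation}\label{tm}
\av t=\frac{32}{15\pi},\qquad \av{t^{-1}}=\frac{16}{3\pi},\qquad
\av{t^{p+2}}=\frac{p+3}{p+6}\av{t^p}.
\end{equation}
The normalized pairwise shape functions are therefore
\begin{equation}
F_D=\frac{5\pi}{32}S,\qquad G_D=\frac\pi{16}\sum\frac1t,\qquad 0.85<F_D<1.042,
\end{equation}
and $\tau=\tau_0+8\sqrt2\kappa/\pi$. The function $F$ is a convex combination of $F_D$, $F_Y=(Y/x)/\av{Y/x}$ and 1. Likewise $G$ is a convex combination of $G_D$ and 1.

We need the variances of $F_D$ and $G_D$. Under the standard Gaussian measure on $\mathbb R^6$, two of the vectors ${\bf r}_{ij}/\sqrt2$ are standard Gaussian vectors ${\bf a},{\bf a}'$ with correlation $\pm\frac12$. The moments of the bivariate gamma distribution \cite{Kibble} are
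\[
{\rm E}\,(aa')^p=({\rm E}\,a^p)^2\;{}_2F_1\!\left(-\tfrac p2,-\tfrac p2;\tfrac32;\tfrac14\right).
\]
This equals $1+3\sqrt3/\pi$ for $p=1$ and $\frac23$ for $p=-1$. Dividing by ${\rm E}\,x^2=6$ and ${\rm E}\,x^{-2}=\frac14$ gives the averages over $S^5$, and so
\begin{align}
\av{(F_D-1)^2}&=\left(\frac{5\pi}{32}\right)^2\left(\frac52+\frac{3\sqrt3}\pi\right)-1<0.000933,\\
\av{(G_D-1)^2}&=\frac{28\pi^2}{256}-1<0.0795 .
\end{align}

For any $S_3$-invariant function $M$ on the disc, $\av{uM}=0$ and $\av{4u^2M}=2\av{(u^2+v^2)M}$. The latter is at most $2\av M$ if $M\ge0$. At fixed $t$, the weight $2(u^2+v^2)$ averages to $\frac23(3-8t^2+8t^4)$. Then (\ref{tm}) gives
\begin{equation}\label{mean2}
P_2F_DP_2=\tfrac{62}{63}P_2,\qquad P_2G_DP_2=\tfrac{38}{35}P_2 .
\end{equation}
Write $\phi_j=P_j\phi$ for an invariant function $\phi$ on $S^5$. The functions $M\phi_0$ and $M\phi_2$ belong to different representations of $S_3$, so their $K\ge4$ parts are orthogonal. It follows that
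\begin{align}
\|P_4F_D(\phi_0+\phi_2)\|^2&\le0.000933\|\phi_0\|^2+0.00162\|\phi_2\|^2,\label{offF}\\
\|P_4G_D(\phi_0+\phi_2)\|^2&\le0.0795\|\phi_0\|^2+0.152\|\phi_2\|^2.\label{offG}
\end{align}
The second coefficients bound $2(0.000933)-(\frac1{63})^2$ and $2(0.0795)-(\frac3{35})^2$.

\subsection{Confinement}

For $F_D$, use $2AB\le20A^2+0.05B^2$ on the term coupling $\phi_0+\phi_2$ to $\phi_4$. With (\ref{mean2}), (\ref{offF}) and $F_D>0.85$, this gives
\begin{equation}\label{Fb}
F\ge0.981P_0+0.951P_2+0.8P_4\qquad\text{in case (b)}.
\end{equation}

For the Y-string, let two sides $a,a'$ enclose an angle $\vartheta$, and put
\[
Y_0^2=a^2+a'^2-2aa'\cos(\vartheta+\tfrac\pi3)=\tfrac32x^2(1+z).
\]
By the Fermat--Torricelli construction, $Y=Y_0$ if no angle exceeds $\frac{2\pi}3$. If $\vartheta>\frac{2\pi}3$, then $Y=a+a'$ and
\[
Y^2-Y_0^2=2aa'\left[1-\cos(\vartheta-\tfrac{2\pi}3)\right]\ge0 .
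\]
Average this with the weight $e^{-3x^2/2}=e^{-a^2-a'^2+aa'\cos\vartheta}$. The weight has integral $(2\pi/\sqrt3)^3$, and the mean of $x^2$ under it is 2. Summing over the three vertices,
\[
\left\langle\frac{Y^2-Y_0^2}{x^2}\right\rangle
=\frac{9\sqrt3}{\pi}\int_{2\pi/3}^{\pi}\left[1-\cos(\vartheta-\tfrac{2\pi}3)\right]I(\vartheta)\sin\vartheta\,d\vartheta ,
\]
where $I=\iint a^3a'^3e^{-3x^2/2}\,da\,da'$. Polar coordinates in $(a,a')$ and $\cos\vartheta\le-\frac12$ give
\[
I\le\frac38\int_0^{\pi/2}\frac{\sin^32\varphi\,d\varphi}{(1+\frac14\sin2\varphi)^4}
\le\frac{3\pi}{32}\left(\frac45\right)^4,
\]
because $s/(1+s/4)^4$ increases on $[0,1]$. The remaining integral over $\vartheta$ equals $\frac12-\frac{\pi\sqrt3}{12}$, so the average is below 0.028. Since $Y+Y_0\ge\sqrt6\,x$,
\[
\av{Y/x}\le\sqrt{\frac32}\;\frac{8(1+\sqrt2)}{15}+\frac{0.028}{\sqrt6}<1.589 .
\]
Thus $F_Y\ge0.77\sqrt{1+z}$. With $c=\frac{10}{11}$,
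\begin{align}
\left\langle\frac1{F_Y-0.7}\right\rangle
&\le\frac4{0.77}\int_1^{\sqrt2}\frac{y(y^2-1)}{y-c}\,dy\nonumber\\
&=\frac4{0.77}\left[\frac{2\sqrt2-1}3+\frac c2
-(1-c^2)\left(\sqrt2-1+c\ln\frac{\sqrt2-c}{1-c}\right)\right]<3.75 .
\end{align}
For $M>0$ the Cauchy--Schwarz inequality gives $|\av\phi|^2\le\av{M^{-1}}\av{M|\phi|^2}$, which means $M\ge P_0/\av{M^{-1}}$. Take $M=F_Y-0.7$, and use (\ref{Fb}) for the other parts of $F$. The result is
\begin{equation}\label{Fa}
F\ge0.966P_0+0.7P_4\qquad\text{in case (a)}.
\end{equation}

\subsection{Coulomb term}

The function $G_D$ is unbounded, so it must be controlled by the angular kinetic energy.

\begin{lemma}\label{lem:C}
For $\phi\in H^1(S^5)$,
\[
\av{G_D|\phi|^2}\le1.042\|\phi\|^2+\frac\pi{16}\|\phi\|\,\|\nabla_\Omega\phi\| .
\]
\end{lemma}
\begin{proof}
The six-dimensional Laplacian of $xS$ equals $2\sum1/(xt)$. It also equals $(5S+\nabla_\Omega^2S)/x$. Therefore $G_D=F_D+\frac\pi{32}\nabla_\Omega^2S$. After one integration by parts, it suffices to show $|\nabla_\Omega S|\le1$.

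Let the triangle have angles $\vartheta_i$, inradius $r$ and circumradius $R$. Differentiating the perimeter gives
\[
|\nabla(xS)|^2=3+\sum_i\cos\vartheta_i=4+r/R .
\]
The classical relations $(\sum r_{ij})^2-2\sum r_{ij}^2=4r(4R+r)$ and $\sum r_{ij}^2\le9R^2$ give
\[
S^2=3+\frac{6r(4R+r)}{\sum r_{ij}^2}\ge3+\frac{8r}{3R}.
\]
Hence $|\nabla_\Omega S|^2=|\nabla(xS)|^2-S^2\le1$. \qed
\end{proof}

At fixed $x$, bound the term coupling $\phi_0+\phi_2$ to $\phi_4$ by (\ref{offG}) and $2AB/x\le\frac12A^2+2B^2/x^2$. Apply Lemma~\ref{lem:C} to $\phi_4$ only, with $\frac\pi{16}AB/x\le0.121A^2+0.08B^2/x^2$. This yields
\begin{align}\label{Gb}
\frac Gx\le{}&\left(\frac1x+0.040\right)P_0+\left(\frac{1.086}x+0.076\right)P_2\nonumber\\
&+\left(\frac{1.042}x+0.121+\frac{2-0.08\nabla_\Omega^2}{x^2}\right)P_4
\end{align}
for $G=G_D$. It holds trivially for $G=1$, and hence for every mixture.

\subsection{Unequal masses}

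The functions of $u$ alone have the Chebyshev polynomials $U_j(u)$ as an orthonormal basis. Here $U_0=1$, $U_1=2u$ and $2uU_j=U_{j+1}+U_{j-1}$. For $\phi=\sum c_jU_j$ and any $\omega_j>0$,
\[
|\av{u|\phi|^2}|\le\sum_j|c_jc_{j+1}|\le\frac12\sum_j\left(\omega_j|c_j|^2+\omega_j^{-1}|c_{j+1}|^2\right).
\]
Choose $\omega_0=\frac45$ and $\omega_j=\frac35$ for $j\ge1$. The orthogonal complement of these functions is invariant under multiplication by $u$ and lies in the range of $P_4$. On it we use $|u|\le1$. Thus
\[
\pm u\le\tfrac25P_0+\tfrac{37}{40}P_2+\tfrac{17}{15}P_4 .
\]
The $P_j$ commute with the Fourier transform, and in momentum space $p_\rho^2-p_\lambda^2=p^2u$. For $\delta>\frac14$ the ratio $(1-\eta\delta)/(1-\eta/4)$ decreases with $\eta$. Evaluating it at $\eta=\frac15$ gives
\begin{equation}\label{Tb}
T\ge p^2\,(0.968P_0+0.857P_2+0.814P_4)\qquad\text{in case (b)}.
\end{equation}

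\subsection{Hyperradial equation}

Let $\varepsilon_n(\mu,C,\beta,q)$, $n=0,1,\dots$, be the eigenvalues of
\begin{equation}\label{h}
h=-\mu\left(\frac{d^2}{dx^2}+\frac1{4x^2}\right)+\frac C{x^2}+\beta x-\frac qx
\end{equation}
on the half-line, with the regular boundary condition at the origin. The hCQM levels are $\varepsilon_n(1,(K+2)^2-w,1,g)$. For $0\le B<\beta$ and $0\le d<C$ define
\begin{align}
A_n&=\sqrt{\beta-B}\,\left[2\sqrt{C-d}+(3n+\tfrac32)\sqrt\mu\,\right],\\
\ell_n&=\sup_{B,d}\;\inf_{x>0}\left[\frac d{x^2}+Bx+\frac{A_n}{\sqrt x}-\frac qx\right].\label{ell}
\end{align}

\begin{lemma}\label{lem:R}
One has $\varepsilon_n\ge\ell_n$, and $\ell_n$ is jointly concave in $(C,q)$. For $q=0$,
\begin{equation}\label{q0}
\ell_n\ge3\left\{\frac\beta2\left[\sqrt C+\left(\tfrac32n+\tfrac34\right)\sqrt\mu\,\right]\right\}^{2/3}.
\end{equation}
If $0<q\le4Bx_0^2$ and $d=q^3/(27B^2x_0^3)<C$, then
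\begin{equation}\label{cert}
A_*:=\frac{2(Bx_0^2+q)}{\sqrt{x_0}}\le A_n\quad\Longrightarrow\quad\ell_n\ge3Bx_0+\frac q{x_0}.
\end{equation}
\end{lemma}
\begin{proof}
Subtracting the bracket in (\ref{ell}) from $h$ leaves
\[
h'=-\mu\left(\frac{d^2}{dx^2}+\frac1{4x^2}\right)+\frac{C-d}{x^2}+(\beta-B)x-\frac{A_n}{\sqrt x}.
\]
Put $\nu^2=(C-d)/\mu$ and $\zeta=\frac43\sqrt{(\beta-B)/\mu}\;x^{3/2}$. This standard power substitution (cf.\ \cite{GM}) turns $h'\psi=0$ into Laguerre's equation, with solution
\[
\psi=x^{\nu+1/2}e^{-\zeta/2}L_n^{(4\nu/3)}(\zeta).
\]
This function is normalizable and has $n$ nodes. So eigenvalue number $n$ of $h'$ is zero, and min--max gives $\varepsilon_n\ge\ell_n$.

The geometric mean is concave, so the bracket in (\ref{ell}) is jointly concave in $(C,q,B,d)$. The infimum over $x$ preserves concavity. So does the supremum over $(B,d)$, since the domain is convex. The choice $B=\beta/2$, $d=0$ gives (\ref{q0}).

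For (\ref{cert}), put $y=\sqrt x$, $y_0=\sqrt{x_0}$ and $\xi=q/(Bx_0)$. Expansion shows that
\[
x^2\left[Bx+\frac{A_*}{\sqrt x}-\frac qx-3Bx_0-\frac q{x_0}\right]
=By^2(y-y_0)^2(y^2+2y_0y-\xi).
\]
The right side can be negative only if $y<\xi/(2y_0)\le2y_0$. There it is at least $-By_0^2y^2(\xi-2y_0y)\ge-B\xi^3/27=-d$. \qed
\end{proof}

\section{Spectra of N to $\Omega$ baryons: Results}

\subsection{Enclosure of the exact levels}

\begin{table}
\caption{\label{tab:blocks}Parameters of the hyperradial operators (\ref{h}), and the constants $s$ subtracted from them}
\begin{tabular}{ccccccc}
\hline
Case & $K$ & $\mu$ & $C$ & $\beta$ & $q$ & $s$\\
\hline
(a) & 0 & 1 & $4-w$ & 0.966 & $g$ & $0.040g$\\
(a) & $\ge4$ & 1 & $36-w-4.56g$ & 0.7 & $1.042g$ & $0.121g$\\
\hline
(b) & 0 & 0.968 & $3.872-w$ & 0.981 & $g$ & $0.040g$\\
(b) & 2 & 0.857 & $13.712-w$ & 0.951 & $1.086g$ & $0.076g$\\
(b) & $\ge4$ & 0.814 & $29.304-w-4.56g$ & 0.8 & $1.042g$ & $0.121g$\\
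\hline
\end{tabular}
\end{table}

For each row of Table~\ref{tab:blocks}, write $e_n^{(K)}=\varepsilon_n(\mu,C,\beta,q)-s$.

\begin{theorem}\label{th:enc}
Assume (\ref{range}) and put $\bar\mu=1/(1-\eta/4)$. In cases (a) and (b), the eigenvalues of the three-body Hamiltonian (\ref{H}) satisfy
\begin{equation}\label{enc}
\min\{e_n^{(0)},\,e_0^{(2)},\,e_0^{(\ge4)}\}\le E_n^+\le\varepsilon_n(\bar\mu,4\bar\mu-w,1,g).
\end{equation}
In case (a), $e_0^{(2)}$ is omitted and the upper bound is the hCQM level.
\end{theorem}
\begin{proof}
Restricting $H$ to functions of $x$ alone gives the upper bound.

For the lower bound, insert (\ref{Fa}) and (\ref{Gb}) in case (a), and (\ref{Fb}), (\ref{Gb}) and (\ref{Tb}) in case (b). The resulting operator commutes with the $P_j$. After the factor $x^{-5/2}$ is extracted from the wave function, its $K=0$ and $K=2$ blocks are the operators $h-s$ of Table~\ref{tab:blocks}. In the last block the role of $C$ is played by
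\[
(\mu-0.08g)(-\nabla_\Omega^2)+4\mu-2g-w\ \ge\ 36\mu-4.56g-w,
\]
since $-\nabla_\Omega^2\ge32$ there and $\mu>0.08g$. Therefore $H$ is bounded below by the left side of (\ref{enc}) on the orthogonal complement of the first $n$ eigenfunctions of the $K=0$ block. Min--max completes the proof. \qed
\end{proof}

\begin{corollary}\label{cor}
For equal masses, $g=w=0$ and any mixture of the confining terms, each of the exact $1S$, $2S$ and $1P$ eigenvalues of (\ref{H}) lies between $0.977$ times its hCQM value and that value.
\end{corollary}
\begin{proof}
Scaling gives $e_n^{(0)}=0.966^{2/3}\varepsilon_n(1,4,1,0)$, where $0.966^{2/3}=0.9772\ldots$ By (\ref{q0}), $e_0^{(\ge4)}>5.32$ and $\varepsilon_0>3.70$. The trace over the two lowest oscillator functions gives
\[
\varepsilon_0+\varepsilon_1\le\min_k\left(8k^2+\frac{135\sqrt\pi}{64k}\right)<9.11 .
\]
So $\varepsilon_1<5.41$, and the minimum in (\ref{enc}) is $e_n^{(0)}$ for $n=0,1$.

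The six $K=1$ harmonics form an irreducible representation of $O(3)\times S_3$. An invariant function $M$ therefore compresses to the scalar $\av M$ on them. The proof of (\ref{Fa}) then applies to odd functions, with the blocks $K=1$ and $K\ge3$. By (\ref{q0}) with $C=25$ and $\beta=0.7$, the second block lies above 4.78. This exceeds the hCQM $1P$ level, by the $K=1$ trial function used in (\ref{U}) below. Restriction to $K=1$ gives the upper bound. \qed
\end{proof}

\subsection{Order of the $2S$ and $1P$ levels}

\begin{theorem}\label{th:gap}
Assume (\ref{range}). In cases (a) and (b), the exact three-quark masses satisfy
\begin{equation}\label{gap}
M(2S)-M(1P)>\frac1{10}\left(\frac{b^2}{2\hat m}\right)^{1/3}.
\end{equation}
\end{theorem}
\begin{proof}
Take as trial function $e^{-k^2x^2/2}$ times one component of the Jacobi vector with the larger mass. Its kinetic energy is
\[
k^2\,\frac{\frac52(1-\eta)+\frac32(1+\eta)}{1-\eta/4}=4k^2 .
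\]
Both $F$ and $G$ are invariant under $O(3)\times S_3$, so they average to 1 in this state. The expectation of $x^p$ is $k^{-p}\,\Gamma(4+\frac p2)/6$. With $k=0.66$,
\begin{align}\label{U}
E_0^-&\le4k^2+\frac{35\sqrt\pi}{32k}-\frac{5\sqrt\pi}{16}kg-\frac{k^2}3w\nonumber\\
&<U:=4.680-0.365g-0.145w .
\end{align}

By Theorem~\ref{th:enc} and Lemma~\ref{lem:R}, it remains to show that $\ell_n-s-U>0.1$ for each row of Table~\ref{tab:blocks}. Here $n=1$ for $K=0$, and $n=0$ otherwise. The quantities $C$, $q$, $s$ and $U$ are affine in $(g,w)$, so $\ell_n-s-U$ is concave in $(g,w)$. It is enough to check the four corners of (\ref{range}).

Table~\ref{tab:cert} gives these checks, using (\ref{q0}) at $g=0$ and (\ref{cert}) at $g=2$. The values of $U+0.1$ at $(g,w)=(0,0)$, $(0,\frac12)$, $(2,0)$ and $(2,\frac12)$ are 4.780, 4.7075, 4.050 and 3.9775. Every bound in the table exceeds the corresponding value. \qed
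\end{proof}

\begin{table}
\caption{\label{tab:cert}Lower bounds on $\ell_n-s$, rounded down. The columns $B$, $x_0$, $A_*$ and $A_n$ refer to (\ref{cert}) at $g=2$}
\begin{tabular}{ccc|c|ccccc}
\hline
Case & $K$ & $w$ & Bound, $g=0$ & $B$ & $x_0$ & $A_*$ & $A_n$ & Bound, $g=2$\\
\hline
(a) & 0 & 0 & 4.845 & 0.37 & 3.23 & 6.521 & 6.537 & 4.124\\
(a) & 0 & 1/2 & 4.746 & 0.37 & 3.10 & 6.311 & 6.333 & 4.006\\
(a) & $\ge4$ & 0 & 5.321 & 0.30 & 4.38 & 7.492 & 7.501 & 4.175\\
(a) & $\ge4$ & 1/2 & 5.299 & 0.30 & 4.33 & 7.409 & 7.440 & 4.136\\
\hline
(b) & 0 & 0 & 4.842 & 0.37 & 3.21 & 6.488 & 6.511 & 4.106\\
(b) & 0 & 1/2 & 4.740 & 0.37 & 3.08 & 6.279 & 6.300 & 3.988\\
(b) & 2 & 0 & 4.905 & 0.37 & 3.20 & 6.664 & 6.686 & 4.078\\
(b) & 2 & 1/2 & 4.854 & 0.37 & 3.13 & 6.553 & 6.581 & 4.016\\
(b) & $\ge4$ & 0 & 5.431 & 0.33 & 3.82 & 7.060 & 7.079 & 4.085\\
(b) & $\ge4$ & 1/2 & 5.403 & 0.33 & 3.77 & 6.978 & 7.002 & 4.043\\
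\hline
\end{tabular}
\end{table}

\subsection{Convex confinement: all masses and all radial excitations}

Without the singular attractive terms, no restriction on parameters is needed. All three confining terms in (\ref{V}) are convex. For $Y$ this holds because it is the minimum over $\bf s$ of a jointly convex function.

\begin{theorem}\label{th:convex}
Let the three masses be arbitrary. Let $V$ be a finite, convex, $O(3)$-invariant function of the relative coordinates that tends to infinity at infinity.
\begin{itemize}
\item[(i)] Every state of the first excited level has $L^P=1^-$.
\item[(ii)] If the masses and $V$ are invariant under $S_2$ or $S_3$, then $E_{n+1}^+>E_n^-$ for all $n\ge0$.
\end{itemize}
\end{theorem}
\begin{proof}
In mass-scaled Jacobi coordinates $X$, the Hamiltonian is $-\nabla^2+V$ on $\mathbb R^6$ and the symmetry group acts orthogonally. Brascamp and Lieb \cite{BL} proved that for convex $V$ the normalized ground state is $\psi_0=e^{-W}$ with $W$ convex. Let $E_0$ be its energy, and put $d\pi=\psi_0^2\,d^6X$ and ${\cal L}=-\nabla^2+2\nabla W\cdot\nabla$. Then $(H-E_0)(\psi_0f)=\psi_0{\cal L}f$.

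Let $\psi_0f=\sum c_k\psi_k\ne0$ be a finite real combination of orthonormal excited eigenfunctions. Let their excitation energies satisfy $0<\delta_k\le\delta$. Since $V$ is locally Lipschitz, elliptic regularity gives $W\in C^2$ and $f\in C^3$. With $f_i=\partial_if$,
\[
{\cal L}f_i+2\sum_jW_{ij}f_j=\partial_i{\cal L}f .
\]
Multiply by $\theta^2f_i$, where $\theta$ is a smooth cutoff, sum over $i$ and integrate:
\begin{multline*}
\sum_i\int|\nabla(\theta f_i)|^2d\pi+2\int\theta^2\sum_{i,j}W_{ij}f_if_j\,d\pi\\
=\int\theta^2\,\nabla f\cdot\nabla{\cal L}f\,d\pi+\int|\nabla\theta|^2|\nabla f|^2d\pi .
\end{multline*}
Let $\theta\uparrow1$ with $\sup|\nabla\theta|\to0$. The right side tends to $\sum c_k^2\delta_k^2\le\delta\int|\nabla f|^2d\pi$. By lower semicontinuity, $\chi=\psi_0\nabla f$ lies in the form domain of $H$, and
\begin{equation}\label{boch}
(\chi,(H-E_0)\chi)+2\int\sum_{i,j}W_{ij}f_if_j\,d\pi\le\delta\|\chi\|^2 .
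\end{equation}

We claim that the integral is strictly positive. As $W$ is convex and $e^{-2W}$ is integrable, $W$ grows at least linearly. The range of $\nabla W$ therefore contains a ball. By Sard's theorem, $(W_{ij})$ is positive definite on some open ball. If the integral vanished, $f$ would be constant on that ball. Applying ${\cal L},{\cal L}^2,\dots$ would show that the component of $\psi_0f$ in each eigenspace vanishes there. Unique continuation would give $f=0$, a contradiction. Hence
\begin{equation}\label{strict}
(\chi,H\chi)<(E_0+\delta)\|\chi\|^2 .
\end{equation}

For (i), let $\psi_0f$ belong to an excited multiplet with $L^P\ne1^-$. The map $f\mapsto\int\nabla f\,d\pi$ commutes with $O(3)$ and takes values in two copies of the representation $1^-$. It therefore vanishes on this multiplet. Every component of $\chi$ is then orthogonal to $\psi_0$, and (\ref{strict}) shows that a strictly lower excited level exists.

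For (ii), let $\psi_0f$ range over the span of the invariant eigenfunctions with energies $E_1^+,\dots,E_{n+1}^+$. The map $f\mapsto\chi$ is injective on this span, and $\chi$ transforms like $(\br,\bl)$. By (\ref{strict}), its image is an $(n+1)$-dimensional trial space with energy strictly below $E_{n+1}^+$. Min--max gives $E_n^-<E_{n+1}^+$. \qed
\end{proof}

\subsection{Application to light, strange baryons}

Table~\ref{tab:phys} uses the quark masses $m_u=m_d=290$ MeV and $m_s=500$ MeV of Ref.~\cite{MR}, and its running coupling
\[
\alpha_s=\frac{0.6}{1+0.6\,\frac{27}{12\pi}\ln\left(\sum_i m_i/1\,{\rm GeV}\right)} .
\]
We take the full pairwise Coulomb force, $\kappa=\frac23\alpha_s$ with $\tau_0=0$, and $w=\alpha_s^2$. The illustrative value $b=0.28$ GeV$^2$ corresponds to $\sigma_Y\approx0.18$ GeV$^2$ or to $\sigma_D\approx0.10$ GeV$^2$. All six families fall within (\ref{range}) and have $\eta\le\frac15$.

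\begin{table}
\caption{\label{tab:phys}Parameters and the resulting lower bound on $M(2S)-M(1P)$ (masses and energies in MeV)}
\begin{tabular}{cccccccc}
\hline
Baryon & $\hat m$ & $\eta$ & $\alpha_s$ & $g$ & $w$ & $E_*$ & Lower bound\\
\hline
N, $\Delta$ & 290 & 0 & 0.638 & 1.63 & 0.41 & 513 & 51\\
$\Lambda$, $\Sigma$ & 352 & 0.163 & 0.581 & 1.69 & 0.34 & 481 & 48\\
$\Xi$ & 423 & 0.194 & 0.541 & 1.78 & 0.29 & 452 & 45\\
$\Omega$ & 500 & 0 & 0.511 & 1.88 & 0.26 & 428 & 42\\
\hline
\end{tabular}
\end{table}

For N and $\Delta$, the observed spin-averaged difference is about $-105$ MeV. No potential (\ref{V}) in the range (\ref{range}) reproduces its sign, however accurately the three-body problem is solved. Ref.~\cite{MR} lists the nucleon $2S$ state at 1440 MeV and the $1P$ states at 1519--1542 MeV. Its spin-independent nucleon Hamiltonian has $\tau=\frac23\alpha_s$ and satisfies (\ref{range}) for any $b>0.004$ GeV$^2$. The inversion in that table must therefore come from the spin-dependent terms, or from parameters that differ between the states.

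For $\Lambda$, $\Sigma$ and $\Xi$, the mass difference couples the $K=0$ and $K=2$ harmonics, so the argument of Ref.~\cite{HR} does not apply. Theorem~\ref{th:gap} shows that this mixing does not bring the $2S$ state below the lowest $1P$ state for the pairwise Cornell potential.

For $\Omega$, the first radial excitation lies more than 42 MeV above the $1P$ level before spin splittings, for either string geometry.

\section{Conclusion}

The low-lying, spin-independent spectrum of light, strange baryons has been bounded for the full three-body Hamiltonian, which contains that of the hCQM as a special case. The main results are as follows:
\begin{itemize}
\item The exact $1S$ and $2S$ levels are enclosed by explicit hyperradial eigenvalues. For equal masses and pure confinement, the hCQM energies of $1S$, $2S$ and $1P$ are correct to within 2.3\%.
\item The ordering of H\o gaasen and Richard holds without the hypercentral approximation throughout (\ref{range}), with the margin (\ref{gap}). The result covers unequal masses for pairwise forces, the Y-string for equal masses, and the ${\cal O}(\frac1m)$ term in both cases.
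\item For convex confinement the first excitation has $L^P=1^-$ for any masses. With two or three equal masses, $E_{n+1}^+>E_n^-$ for every $n$.
\end{itemize}

The constant $\frac1{10}$ in (\ref{gap}) is not sharp. We have not treated $g>2$, or a Y-string combined with both a Coulomb term and unequal masses. Within the class studied, the low Roper mass cannot be blamed on the hypercentral approximation. It calls for dynamics absent from (\ref{H}), such as spin--flavour forces \cite{GR}, relativistic effects or meson--baryon channels \cite{Thomas}.

\end{document}
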